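\documentclass[11pt]{amsart}
\usepackage[margin=2.4cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[T1]{fontenc}

\newtheorem{theorem}{Theorem}
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{question}{Question}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\act}{\mathbb{A}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\eps}{\varepsilon}

\title{Hopf integrability on closed manifolds without the Tonelli condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\section*{Introduction}

This paper is about the shape of the global attractor of a conformally symplectic Hamiltonian flow without conjugate points. Arnaud, Su and Zavidovique \cite{ASZ} showed that, for a Tonelli Hamiltonian on a torus, this attractor is a Lipschitz Lagrangian graph. Our main theorem gives the same conclusion on every closed manifold and for every coercive Hamiltonian, with no assumption of convexity or superlinearity. It also shows that the graph attracts all orbits exponentially fast.

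We then study on which part of the phase space conjugate points have to be excluded. For a large class of mechanical systems a bounded energy region is enough. A neighborhood of the attractor is not: two examples show that the absence of conjugate points there is neither sufficient nor necessary. This answers Questions 1 and 2 of \cite{ASZ}.

\subsection*{History and origins of the problem}
Riemannian tori without conjugate points are flat \cite{BI}, and conservative Tonelli flows without conjugate points on $T^*\T^d$ are $C^0$-integrable \cite{AABZ}. For dissipative flows, whose global attractor was studied in \cite{MS}, the corresponding result is the following.

\begin{theorem*}[{\cite[Theorem 1]{ASZ}}]
If the conformally symplectic flow of a Tonelli Hamiltonian on $T^*\T^d$ has no conjugate points, then its global attractor is a Lipschitz Lagrangian graph.
\end{theorem*}

An older line of work obtains graphs from pointwise bounds; see \cite{Martins} and its references for equations of pendulum type. Agrachev \cite{Ag1,Ag2} treats $H=\frac12|p|^2+\Phi(q)$ with friction $\alpha$ on a closed Riemannian manifold with curvature tensor $\mathfrak R$. He assumes that
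\begin{equation}\label{Ecurv}
\mathfrak R(\cdot,p)p+\nabla^2\Phi<\tfrac{\alpha^2}{4}\,\mathrm{Id}\quad\text{on }\{H\le\max\Phi\}.
\end{equation}
He obtains an invariant $C^1$ Lagrangian graph, and shows that it is the whole attractor if $\Phi$ is a Morse function. In general an invariant Lagrangian graph can be strictly smaller than the attractor \cite{JZZ}.

\subsection*{Setting and main results}
Let $M$ be a closed connected manifold of dimension $d$, with an auxiliary Riemannian metric. We write $\pi:T^*M\to M$ for the projection, $\lambda=p\,dq$ and $\omega=-d\lambda$. Given $H\in C^2(T^*M)$ and $\alpha>0$, the vector field $X_H^\alpha$ is
$$\dot q=\partial_pH(q,p),\qquad \dot p=-\partial_qH(q,p)-\alpha p .$$
Its local flow $(\varphi_t)$ satisfies $\varphi_t^*\omega=e^{-\alpha t}\omega$. As in \cite{ASZ}, we call $X_H^\alpha$ \emph{Hopf integrable} when it has a global attractor which is a Lipschitz Lagrangian graph.

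\begin{theorem}\label{Tglobal}
Let $H\in C^2(T^*M)$ be coercive and let $\alpha>0$. Suppose that the local flow of $X_H^\alpha$ has no conjugate points. Then:
\begin{enumerate}
\item $H$ is convex on each fiber, and the flow is defined for all positive times.
\item $X_H^\alpha$ is Hopf integrable. Its global attractor is the graph of $Du$, where $u\in C^{1,1}(M)$ solves $\alpha u+H(q,Du)=0$.
\item For every compact set $Q\subset T^*M$ there are $\kappa,C>0$ such that all orbits starting in $Q$ satisfy
$$|p(t)-Du(q(t))|\le Ce^{-\kappa t}\qquad(t\ge0).$$
If $H$ is superlinear, every $\kappa<\alpha/2$ is allowed.
\end{enumerate}
\end{theorem}

The second item of \cite[Question 1]{ASZ} asks whether the Tonelli condition can be relaxed, for instance to convexity and coercivity. By Theorem \ref{Tglobal}, coercivity alone suffices. The constant $\alpha/2$ is optimal. We check this in Subsection \ref{Sadd}, where we also give examples not covered by \cite{ASZ}.

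The first item of the same question asks whether it suffices to exclude conjugate points from a neighborhood of the attractor. It does not. In Section \ref{Sex1} we construct a mechanical system on the circle that satisfies this local hypothesis and has no invariant continuous graph at all. The next theorem gives a bounded region that does suffice.

Put $\Phi(q)=H(q,0)$. For a Tonelli Hamiltonian, let $k(H)$ be the largest of the eigenvalues of $\partial^2_{pp}H(q,0)D^2\Phi(q)$, as $q$ runs over the critical points of $\Phi$.

\begin{theorem}\label{Tbounded}
Let $H:T^*M\to\R$ be a Tonelli Hamiltonian with $\partial_pH(q,0)=0$ for all $q$. Suppose that the critical set of $\Phi$ is totally disconnected and that $\alpha^2\ne4k(H)$. If, for some $c>\max\Phi$, the set $\{H<c\}$ contains no pair of conjugate points, then $X_H^\alpha$ is Hopf integrable.
\end{theorem}

The condition $\alpha^2\neq4k(H)$ removes at most one value of $\alpha$, that of critical damping. For a Morse potential, \eqref{Ecurv} implies all the hypotheses of Theorem \ref{Tbounded} (see Subsection \ref{Sadd}). The theorem therefore has examples on every closed manifold. It replaces Agrachev's curvature bound by the absence of conjugate points, though the graph we obtain is only shown to be Lipschitz.

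Lastly, \cite[Question 2]{ASZ} asks whether a Hopf integrable flow can have conjugate points in every neighborhood of its attractor. We show in Section \ref{Sex2} that this happens for $H=\frac12p^2-\mu p\sin q$ when $\alpha/2<\mu<\alpha$.

We leave the following open.

\begin{question}
Let $H$ be an arbitrary Tonelli Hamiltonian. Does the absence of conjugate points in $\{H<c\}$, for some $c>\max\Phi$, imply Hopf integrability?
\end{question}

\subsection{Notations}
\begin{itemize}
\item The fiber over $q$ is $\V(q)$, the vertical subspace at $x$ is $V(x)=\ker D\pi(x)$, and $G_t(x)=D\varphi_t\big(V(\varphi_{-t}x)\big)$. If $G_t(x)$ is transverse to $V(x)$, then in canonical coordinates it is the graph of a symmetric matrix $S_t(x)$. The difference of two such matrices is a quadratic form on $T_{\pi x}M$ that does not depend on the chart.
\item We set $c_0=\max\Phi$, $z=-H/\alpha$ and $\beta=\alpha\lambda+dH=\iota_{X_H^\alpha}\omega$. Thus $\varphi_t^*\beta=e^{-\alpha t}\beta$.
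\item When $H$ is convex on the fibers, $L(q,v)=\sup_p\big(p\cdot v-H(q,p)\big)\in[-c_0,+\infty]$. The action of a curve $\gamma:[-T,0]\to M$, where $T\le\infty$, is $\act(\gamma)=\int_{-T}^0e^{\alpha t}L(\gamma,\dot\gamma)\,dt$.
\item The letter $C$ denotes a constant that may change from line to line.
\end{itemize}

\subsection{Several definitions}
\begin{definition}
$H$ is \emph{coercive} if its sublevel sets are compact, and \emph{superlinear} if $H(q,p)/|p|\to+\infty$ uniformly as $|p|\to\infty$. It is \emph{Tonelli} if it is $C^2$, superlinear and $\partial^2_{pp}H>0$ everywhere.
\end{definition}

\begin{definition}
Two points $x$ and $\varphi_t(x)$, with $t\ne0$, are \emph{conjugate} if $D\varphi_t(V(x))\cap V(\varphi_tx)\ne\{0\}$. An \emph{extremal} is the projection to $M$ of a piece of orbit.
\end{definition}

\subsection{Reminders of weak KAM theory}
Let $H$ be coercive and convex on the fibers. Along orbits, $\dot H=-\alpha p\cdot\partial_pH\le\alpha(c_0-H)$, so $\{H\le c\}$ is forward invariant for $c\ge c_0$. The global attractor exists \cite[Proposition 3]{ASZ}, and for every $c>c_0$ it equals
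$$\A=\bigcap_{t>0}\varphi_t(\{H\le c\}).$$
It consists of the points with a bounded negative half-orbit, and it lies in $\{H\le c_0\}$.

Along an orbit $x(t)=(q(t),p(t))$ we have $\frac{d}{dt}(e^{\alpha t}z)=e^{\alpha t}L(q,\dot q)$. So the action of the corresponding extremal on $[-T,0]$, and its variation for fixed $T$, are
\begin{equation}\label{Eaction}
\act=z(x(0))-e^{-\alpha T}z(x(-T)),\qquad d\act=p(0)\,dq(0)-e^{-\alpha T}p(-T)\,dq(-T).
\end{equation}
The second formula follows from the first and from $\varphi_T^*\beta=e^{-\alpha T}\beta$. In particular, for $x\in\A$ the action of the negative half-orbit of $x$ is $z(x)$.

Now let $H$ be Tonelli. We recall some facts from \cite{DFIZ,MS}, which are used only for Theorem \ref{Tbounded}. Let $u_\alpha(q)$ be the infimum of $\act(\sigma)$ over absolutely continuous $\sigma:(-\infty,0]\to M$ with $\sigma(0)=q$. The function $u=u_\alpha$ is Lipschitz, $u\ge-c_0/\alpha$, and every curve $\gamma:[-T,0]\to M$ satisfies
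\begin{equation}\label{Edom}
u(\gamma(0))\le e^{-\alpha T}u(\gamma(-T))+\act(\gamma).
\end{equation}
The infimum is attained by the projection $\sigma$ of the negative half-orbit of some $x\in\A\cap\V(q)$. We call such a point $x$ \emph{calibrated}. It is a superdifferential of $u_\alpha$ at $q$, it satisfies $z(x)=u_\alpha(q)$, and \eqref{Edom} is an equality for every $\sigma|_{[-T,0]}$. On all of $\A$ we have $z\ge u_\alpha\circ\pi$. A subdifferential and a superdifferential at the same point are equal. Hence, for a $C^1$ function $w$,
\begin{equation}\label{Etouch}
w-u_\alpha\text{ has a local maximum at }q\ \Longrightarrow\ (q,Dw(q))\text{ is calibrated.}
\end{equation}

\subsection{Structure of the article}
Section \ref{Sprelim} shows that convexity is automatic and gives a criterion for the attractor to be a graph. Theorem \ref{Tglobal} is proved in Section \ref{Sglobal} and Theorem \ref{Tbounded} in Section \ref{Sbounded}. Sections \ref{Sex1} and \ref{Sex2} contain the two examples, and they do not depend on the theorems.

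\section{Conjugate points and attractors}\label{Sprelim}

The inequalities below are familiar from the construction of Green bundles for Tonelli Hamiltonians, see \cite{CI} and \cite[Proposition 5]{ASZ}. We observe that they need positivity at only one point.

\begin{prop}\label{Porder}
Let $U\subset T^*M$ be a connected open set in which no orbit segment has conjugate ends. Suppose that $\partial^2_{pp}H>0$ at some point of $U$. Then, whenever the orbit segments involved lie in $U$,
$$S_t<S_s\ \text{ and }\ S_{-s}<S_{-t}\quad(0<s<t),\qquad S_{-s}<S_t\quad(s,t>0).$$
Moreover $\partial^2_{pp}H\ge0$ on $U$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Porder}]
The subspaces $G_t(x)$ are pairwise transverse, so each of the three differences is nondegenerate. In each case the set of admissible triples $(x,s,t)$ is connected: one first shrinks $s$ and $t$, and then moves $x$ along a path in $U$. The signature of each difference is therefore constant. The linearized equations give
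$$S_t(x)^{-1}=t\,\partial^2_{pp}H(x)+o(t)\qquad(t\to0).$$
Computing the signatures at a point where $\partial^2_{pp}H>0$, with $t=2s$ small, we get the inequalities.

If $\partial^2_{pp}H(x)$ had a negative eigenvalue, then $S_s(x)$ would have an eigenvalue tending to $-\infty$ as $s\to0^+$. This contradicts $S_s(x)>S_t(x)$ for a fixed small $t>0$.
\end{proof}

\begin{cor}\label{Cconvex}
A coercive Hamiltonian whose local flow has no conjugate points is convex on the fibers.
\end{cor}

\begin{proof}[Proof of Corollary \ref{Cconvex}]
Fix $q$, and choose $r$ such that $H(q,p)\ge H(q,0)+1$ for $|p|=r$. The minimum of $H(q,p)-|p|^2/(2r^2)$ on $\{|p|\le r\}$ is attained at an interior point, and there $\partial^2_{pp}H>0$. Apply Proposition \ref{Porder} with $U=T^*M$.
\end{proof}

In the rest of this section $H$ is coercive and convex on the fibers.

\begin{lemma}\label{Lshort}
Let $Q$ be a compact set such that no $x\in Q$ is conjugate to $\varphi_1(x)$. There is $\delta\in(0,1)$ with the following property. Let $x\in Q$, and let $\tau$, $q_0$, $q_1$ be within distance $\delta$ of $1$, $\pi x$, $\pi\varphi_1x$ respectively. Then there is an extremal of duration $\tau$ from $q_0$ to $q_1$ whose initial point in $T^*M$ is a $C^1$ function of $(\tau,q_0,q_1)$, equal to $x$ at $(1,\pi x,\pi\varphi_1x)$, with derivative bounded uniformly in $x$. For $\tau=1$, its action $h_x(q_0,q_1)$ is bounded in $C^2$ uniformly in $x$.
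\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lshort}]
The $C^1$ map $\Psi(\tau,x)=(\tau,\pi x,\pi\varphi_\tau x)$ has an invertible differential on the compact set $\{1\}\times Q$. Apply the inverse function theorem. The last claim follows from the formula for $d\act$ in \eqref{Eaction}.
\end{proof}

The next argument follows Fathi's proof of Mather's graph theorem \cite{Fathi}.

\begin{prop}\label{Pgraph}
Suppose that $\A$ contains no pair of conjugate points. Let $u:M\to\R$ satisfy \eqref{Edom} for all extremals, and suppose that $z=u\circ\pi$ on $\A$. Then $u\in C^{1,1}(M)$, the attractor $\A$ is the graph of $Du$, and $\alpha u+H(q,Du)=0$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pgraph}]
The restriction of $\pi\circ\varphi_t$ to the zero section is homotopic to the identity, so it is onto. Thus the nested compact sets $\varphi_t(\{H\le c_0+1\})$ meet every fiber, and so does $\A$.

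Let $x=(q,p)\in\A$ and $x_\pm=\varphi_{\pm1}(x)$. For $q'$ within distance $\delta$ of $q$, \eqref{Edom} gives
$$e^{\alpha}\big(u(\pi x_+)-h_x(q',\pi x_+)\big)\le u(q')\le e^{-\alpha}u(\pi x_-)+h_{x_-}(\pi x_-,q').$$
By \eqref{Eaction}, both bounds have value $u(q)$ and differential $p$ at $q'=q$. In the charts of a finite atlas we obtain
$$|u(q')-u(q)-p\cdot(q'-q)|\le C|q'-q|^2,$$
with $C$ independent of $x$. So $u$ is differentiable at $q$ and $p=Du(q)$. Apply the estimate to the pairs $(q,q+e)$, $(q',q+e)$ and $(q',q)$, where $|e|=|q'-q|$ is small. This gives $|(Du(q)-Du(q'))\cdot e|\le6C|e|^2$, so $Du$ is Lipschitz. The Hamilton--Jacobi equation is a restatement of $z=u\circ\pi$.
\end{proof}

\section{Proof of Theorem \ref{Tglobal}}\label{Sglobal}

Point (1) follows from Corollary \ref{Cconvex}. The rest of the proof has three steps.
\begin{itemize}
\item We show that an extremal minimizes the action among the curves to which it can be deformed with bounded momenta (Proposition \ref{Pmin}).
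\item We deform a long extremal so that it ends with a long piece of any prescribed curve. Because of the discount, the rest of the deformed curve costs almost nothing (Proposition \ref{Pcompare}).
\item We apply Proposition \ref{Pgraph} and read the rate of attraction from the error term.
\end{itemize}

Adding a constant to $H$, we assume that $c_0=-1$, so that $L>0$. By convexity and coercivity, $H\ge2v_0|p|-b$ for some $v_0,b>0$. For $R\ge b$ let
$$\mathcal T_R=\{(q,\partial_pH(q,p)):H(q,p)\le R\}\subset TM.$$
This set is compact and $L$ is bounded on it. It contains every vector $v$ with $|v|\le v_0$. Indeed, $p\cdot v-H(q,p)$ then attains a positive maximum, at a point where $H\le v_0|p|\le(H+b)/2$. Note also that $L(q,0)\le b$. If $H$ is superlinear, every bounded subset of $TM$ lies in some $\mathcal T_R$.

A Lipschitz curve is called \emph{$R$-tame} if its velocity lies in $\mathcal T_R$ almost everywhere.

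\subsection{Extremals are minimizing}

\begin{prop}\label{Pmin}
Let $(\zeta_r)_{r\in[0,1]}$ be a continuous path in $H^1([-T_0,0],M)$, made of $R$-tame curves with the same endpoints. If $\zeta_0$ is an extremal, then $\act(\zeta_0)\le\act(\zeta_1)$.
\end{prop}

For Tonelli Hamiltonians on the torus, minimality is proved by a mountain pass argument in \cite{AABZ,ASZ}. That argument needs a bound on the energy in terms of the action, and this bound comes from superlinearity. We replace it by letting the duration vary, in the spirit of Struwe's monotonicity trick \cite{St90}. See \cite{Abb} for other uses of this trick with Lagrangian action functionals.

We call $K:T^*M\to\R$ \emph{admissible} if it is a smooth Tonelli Hamiltonian, $K(q,0)\le0$ for all $q$, and $K=A|p|^2+B$ outside a compact set, for some constants $A,B$.

\begin{lemma}\label{Lapprox}
Let $E,T_1>0$. There are a $C^2$, fiberwise convex and superlinear $\widetilde H$, equal to $H$ near $\{H\le E+2\}$, and admissible Hamiltonians $K_n\ge\widetilde H-1/n$ that converge to $\widetilde H$ in $C^2_{\rm loc}$. For $n$ large, no orbit segment of $X^\alpha_{K_n}$ that starts in $\{K_n\le E\}$ and has duration at most $T_1$ contains conjugate points.
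\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lapprox}]
Choose $r$ with $\{H\le E+2\}\subset\{|p|<r\}$. Let $\chi$ be a smooth compactly supported function equal to $1$ on $\{|p|\le r+1\}$. Let $\psi$ be smooth and convex, zero on $(-\infty,r^2]$, with $\psi'=1$ on $[(r+1)^2,\infty)$. For $A$ large, $\widetilde H=\chi H+A\psi(|p|^2)$ is convex on the fibers. Take smooth compactly supported $F_n$ tending to $\chi H$ in $C^2$, whose values and fiberwise Hessians are within $1/n$ of those of $\chi H$. Then $K_n=F_n+A\psi(|p|^2)+|p|^2/n$ is admissible and $K_n\ge\widetilde H-1/n$.

The set $\{K_n\le E\}$ is forward invariant under $X^\alpha_{K_n}$. Its fibers are convex and contain $0$, and for $n$ large it misses $\{H=E+1\}$. So it lies in $\{H\le E+1\}$. In a chart, write the differential of the flow of $X^\alpha_{K_n}$ as $\left(\begin{smallmatrix}\mathsf a_t&\mathsf b_t\\ \mathsf c_t&\mathsf d_t\end{smallmatrix}\right)$. The $C^2$ bounds give $t_0>0$, independent of $n$ and of the initial point, such that $\mathsf a_t$ is invertible for $0\le t\le t_0$. Since the flow is conformally symplectic, $\mathsf d_t-\mathsf c_t\mathsf a_t^{-1}\mathsf b_t=e^{-\alpha t}(\mathsf a_t^{-1})^{\top}$. The linearized equations then give
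$$\frac{d}{dt}(\mathsf a_t^{-1}\mathsf b_t)=e^{-\alpha t}\,\mathsf a_t^{-1}\,\partial^2_{pp}K_n\,(\mathsf a_t^{-1})^{\top}>0.$$
Hence $\mathsf b_t$ is invertible for $0<t\le t_0$. On the compact set $[t_0,T_1]\times\{H\le E+1\}$ the flows converge in $C^1$ to $\varphi$. Transversality to the vertical holds there for $\varphi$, and so it holds for $n$ large.
\end{proof}

Let $K$ be admissible, with Lagrangian $\ell\ge0$. Let $\Omega$ be the complete Hilbert manifold of $H^1$ curves $[-1,0]\to M$ with two given endpoints. The action of $\xi\in\Omega$, rescaled to $[-T,0]$, is
$$f_T(\xi)=\int_{-1}^0Te^{\alpha Ts}\,\ell(\xi,\xi'/T)\,ds.$$
We use three standard facts.
\begin{itemize}
\item[(F1)] $f_T$ is $C^1$ and satisfies the Palais--Smale condition. Its critical points are the rescaled extremals of $X_K^\alpha$ \cite[Section 3]{AS}.
\item[(F2)] An extremal without conjugate points is a strict minimum of $f_T$ in a $C^0$ neighborhood. This is the sufficient condition of Jacobi and Weierstrass \cite[Chapter 6]{GH}.
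\item[(F3)] Let $m\in\R$, $\bar\eps>0$, and let $N$ be a neighborhood of the set of critical points of level $m$. There are $\eps>0$ and a continuous map $\Omega\to\Omega$ that does not increase $f_T$, fixes $\{f_T\le m-\bar\eps\}$ pointwise, and sends $\{f_T<m+\eps\}$ into $\{f_T<m-\eps\}\cup N$ \cite[Theorem II.3.11]{Stbook}.
\end{itemize}
By Tonelli's compactness and semicontinuity theorem, $f_T$ attains its infimum on every $C^0$ sphere. So a critical point $\xi$ as in (F2) has an open neighborhood $\mathcal B$, a small $C^0$ ball, with $f_T\ge f_T(\xi)$ on $\mathcal B$ and $\inf_{\partial\mathcal B}f_T>f_T(\xi)$. We call $\mathcal B$ a \emph{well} around $\xi$.

Since $\ell$ is nonnegative and convex on the fibers,
\begin{equation}\label{Emono}
f_{T'}\le f_T+b_K(T'-T)\quad\text{for }T\le T',\qquad\text{where }b_K=\max_q\ell(q,0).
\end{equation}
Since $\ell$ is quadratic at infinity, $\partial_Tf_T$ is continuous on $\Omega$, and $\partial_T^2f_T$ is bounded on sublevel sets, locally uniformly in $T$. Let $\xi$ be a critical point, and let $x(t)$, $t\in[-T,0]$, be the corresponding orbit. Along it $\frac{d}{dt}(e^{\alpha t}K)=-\alpha e^{\alpha t}\ell$, and therefore
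\begin{equation}\label{EdT}
\partial_Tf_T(\xi)=\frac1T\int_{-T}^0e^{\alpha t}(\alpha t\,\ell-K)\,dt=-\frac1T\Big[te^{\alpha t}K\Big]_{-T}^0=-e^{-\alpha T}K(x(-T)).
\end{equation}
We call $K(x(-T))$ the \emph{initial energy} of $\xi$.

\begin{lemma}\label{Lpass}
Let $E>0$ and $0<T_0<T_1$. Suppose that the orbit segments of $X^\alpha_K$ that start in $\{K\le E\}$ and have duration at most $T_1$ contain no conjugate points. Let $(\gamma_T)_{T\in[T_0,T_1]}$ be a continuous family in $\Omega$, where $\gamma_T$ is a critical point of $f_T$ with initial energy at most $E$. Let $\zeta$ lie in the same component of $\Omega$, with $f_T(\zeta)<f_T(\gamma_T)$ for all $T$. Let $m(T)$ be the infimum, over the paths from $\gamma_T$ to $\zeta$, of the maximum of $f_T$ on the path. Then
$$m(T_0)\ge\tfrac12(T_1-T_0)e^{-\alpha T_1}E.$$
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lpass}]
Every path from $\gamma_T$ to $\zeta$ leaves a well around $\gamma_T$, so $m(T)>f_T(\gamma_T)$. For $T<T'$, put the arc $(\gamma_\tau)_{\tau\in[T,T']}$ in front of such a path. By \eqref{Emono},
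$$m(T')\le\max\Big\{m(T)+b_K(T'-T),\ \max_{\tau\in[T,T']}f_{T'}(\gamma_\tau)\Big\}.$$
As $T\uparrow T'$, the second term tends to $f_{T'}(\gamma_{T'})<m(T')$. Hence
\begin{equation}\label{Eleft}
m(T')\le\liminf_{T\uparrow T'}m(T).
\end{equation}

Now fix $T\in[T_0,T_1)$ and put $m=m(T)$. The set $\mathcal Z$ of critical points of $f_T$ of level $m$ is compact, and $O=\{\partial_Tf_T<-e^{-\alpha T}E\}$ is open in $\Omega$. By \eqref{EdT}, the points of $\mathcal Z\setminus O$ have initial energy at most $E$. So finitely many wells $\mathcal B_i$ around such points cover $\mathcal Z\setminus O$. Apply (F3) with $N=O\cup\bigcup_i\mathcal B_i$ and $\bar\eps=m-f_T(\gamma_T)$. For every small $\eps'>0$ we get a path from $\gamma_T$ to $\zeta$ that lies in
$$\{f_T<m+\eps'\}\cap\big(\{f_T<m-\eps\}\cup N\big).$$
It starts outside the wells, since $f_T\ge m$ on them. For $\eps'$ small it cannot cross their boundaries. So it lies in $\{f_T<m-\eps\}\cup O$.

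Evaluate $f_{T+h}$ on this path, preceded by the arc $(\gamma_\tau)_{\tau\in[T,T+h]}$, and let $\eps'\to0$. As $h\to0^+$ we find
$$m(T+h)\le\max\big\{m-\eps+b_Kh,\ \ m-he^{-\alpha T}E+Ch^2,\ \ f_T(\gamma_T)+o(1)\big\}.$$
Thus $m(T+h)\le m(T)-\frac12he^{-\alpha T_1}E$ for all small $h>0$. Together with \eqref{Eleft}, this yields $m(T_1)\le m(T_0)-\frac12(T_1-T_0)e^{-\alpha T_1}E$. Finally, $m(T_1)\ge0$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Pmin}]
Suppose that $\act(\zeta_1)<\act(\zeta_0)$, and let $C_0=\sup_r\act(\zeta_r)<\infty$. There are no conjugate points. So the implicit function theorem gives $T_1>T_0$ and a continuous family of extremals $\gamma_T:[-T,0]\to M$, $T\in[T_0,T_1]$, all with the same endpoints, such that $\gamma_{T_0}=\zeta_0$. Taking $T_1$ close to $T_0$, we have
\begin{equation}\label{Egap}
\act(\gamma_T)>\act(\zeta_1)+(b+1)(T_1-T_0)\qquad\text{for all }T\in[T_0,T_1].
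\end{equation}
Only now do we choose $E$. We take it larger than $R$ and than the initial energies of the $\gamma_T$, and such that $\frac12(T_1-T_0)e^{-\alpha T_1}E>C_0$.

Let $\widetilde H$ and $K_n$ be given by Lemma \ref{Lapprox}, with Lagrangians $\widetilde L$ and $\ell_n$. The function $\widetilde L$ is finite and continuous, it equals $L$ on $\mathcal T_R$, and $\ell_n\le\widetilde L+1/n$. In particular $b_{K_n}\le b+1$.

The initial momenta of the $\gamma_T$ form a compact family of nondegenerate solutions of the boundary value problem. For $n$ large they therefore persist, and give a continuous family $\gamma_T^n$ of extremals of $X^\alpha_{K_n}$ with the same endpoints. These converge to $\gamma_T$ in $C^1$, uniformly in $T$, and their initial energies and actions converge too. By \eqref{Emono} and \eqref{Egap}, Lemma \ref{Lpass} applies to $K_n$, $(\gamma_T^n)$ and $\zeta=\zeta_1$ when $n$ is large. Let $m_n$ be the corresponding minimax value.

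Join $\gamma^n_{T_0}$ to $\zeta_0$ by a $C^1$-short path, and then follow $(\zeta_r)$. This shows that $\limsup_nm_n(T_0)\le C_0$, which contradicts Lemma \ref{Lpass} and the choice of $E$.
\end{proof}

\subsection{Changing the end of a long extremal}

\begin{prop}\label{Pcompare}
Let $c>c_0$ and $R\ge b$. There are $\theta\in(0,1)$ and $C>0$ such that
$$\act(\gamma)\le\act(\sigma)+Ce^{-\theta\alpha n}$$
for every integer $n\ge1$, every extremal $\gamma:[-n,0]\to M$ whose orbit lies in $\{H\le c\}$, and every $R$-tame curve $\sigma:(-\infty,0]\to M$ with $\sigma(0)=\gamma(0)$. If $H$ is superlinear, every $\theta\in(0,1)$ is allowed.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pcompare}]
We deform $\gamma$ in two stages. Put $q=\gamma(0)$, and let $\delta$ be given by Lemma \ref{Lshort} for $Q=\{H\le c\}$.

The first stage saves time. For $\tau$ decreasing from $1$ to $1-\delta$, replace each of the $n$ unit pieces of $\gamma$ by the extremal of duration $\tau$ with the same endpoints. Run through these pieces starting at time $-n$, and then stay at $q$ until time $0$. At the end of this stage the curve rests at $q$ during $[-\delta n,0]$.

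The second stage spends this time. Choose $k>0$ with $|v|\le kv_0$ on $\mathcal T_R$, and put $\theta=\delta/(1+k)$. For $t$ increasing from $0$ to $\theta n$, change the curve on $[-(1+k)t,0]$ as follows. During $[-(1+k)t,-t]$ it runs backwards along $\sigma$ from $q$ to $\sigma(-t)$, with speed divided by $k$. During $[-t,0]$ it equals $\sigma$.

All these curves are $R'$-tame, where $R'$ does not depend on $n$, $\gamma$ or $\sigma$. They depend continuously on the parameters in $H^1$, because translations and dilations act continuously on $L^2$. The last curve $\zeta_1$ equals $\sigma$ on $[-\theta n,0]$. By Proposition \ref{Pmin} and the positivity of $L$,
$$\act(\gamma)\le\act(\zeta_1)\le\act(\sigma)+\alpha^{-1}e^{-\theta\alpha n}\sup_{\mathcal T_{R'}}L.$$

If $H$ is superlinear, any family of curves with bounded speed is $R'$-tame for some $R'$. In the first stage we can then simply run along $\gamma$ with speed multiplied by $1/\tau$. So $\delta\in(0,1)$ and $k>0$ are arbitrary, and hence so is $\theta$.
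\end{proof}

\subsection{The graph and the rate of attraction}
Let $u(q)$ be the infimum of $\act(\sigma)$ over the curves $\sigma:(-\infty,0]\to M$ that end at $q$ and are $R$-tame for some $R$. Then $0\le u\le b/\alpha$. By concatenation, \eqref{Edom} holds for all extremals.

Let $x\in\A$ and let $\gamma$ be the projection of its negative half-orbit. Then $u(\pi x)\le\act(\gamma)=z(x)$. Applying Proposition \ref{Pcompare} to $\gamma|_{[-n,0]}$ and letting $n\to\infty$ gives the opposite inequality. So $z=u\circ\pi$ on $\A$, and Proposition \ref{Pgraph} proves point (2).

For point (3) we may assume that $Q=\{H\le c\}$ with $c>c_0$. Since $Q$ is forward invariant, it is enough to treat integer times $n\ge1$. Let $x(t)$, $t\in[-n,0]$, be an orbit in $Q$, with projection $\gamma$ and endpoint $x(0)=(q,p)$. Apply Proposition \ref{Pcompare} to the projection $\sigma$ of the negative half-orbit of $(q,Du(q))$. We get $\act(\gamma)\le u(q)+Ce^{-\theta\alpha n}$. On the ball $B(q,\delta)$, consider
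$$g(q')=e^{-\alpha}u(\gamma(-1))+h_{x(-1)}(\gamma(-1),q')-u(q').$$
By \eqref{Edom}, $g\ge0$ and
$$g(q)\le e^{-\alpha n}u(\gamma(-n))+\act(\gamma)-u(q)\le Ce^{-\theta\alpha n}.$$
The function $g$ is nonnegative and uniformly bounded in $C^{1,1}$ on a ball of fixed radius, so $|Dg(q)|^2\le Cg(q)$. By \eqref{Eaction}, $Dg(q)=p-Du(q)$. This proves point (3) with $\kappa=\theta\alpha/2$. \qed

\subsection{Addendum}\label{Sadd}
If $J\not\equiv0$ vanishes at both ends of an interval, then
$$\int e^{\alpha t}\Big(|\dot J|^2-\frac{\alpha^2}4|J|^2\Big)dt=\int e^{\alpha t}\Big|\dot J+\frac\alpha2J\Big|^2dt>0.$$
The second variation of the action vanishes on a Jacobi field that is zero at both ends. So there are no conjugate points in the following situations.
\begin{itemize}
\item $H=\frac12|p|^2+\Phi$ on a closed manifold of nonpositive curvature, with $\nabla^2\Phi\le\alpha^2/4$.
\item $H=\sqrt{1+|p|^2}+\Phi$ on a flat torus, with $D^2\Phi\le\alpha^2/4$. Here $\partial^2_{vv}L\ge\mathrm{Id}$, and $H$ is not superlinear.
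\item $H=\frac12|p|^2+\Phi$ satisfies \eqref{Ecurv}, and we restrict to $\{H<c\}$ with $c$ slightly larger than $\max\Phi$. On the zero section, \eqref{Ecurv} also gives $4k(H)<\alpha^2$.
\end{itemize}

\begin{rk}
No $\kappa>\alpha/2$ is possible in general. Take $H=\frac12p^2-\frac{\alpha^2}4\cos q$, which has no conjugate points. At the sink $(0,0)$ both eigenvalues equal $-\alpha/2$. So, given $\eps>0$, there are a norm and a neighborhood of the sink in which $\varphi_{-t}$ multiplies distances by at most $e^{(\alpha/2+\eps)t}$. Since $\A$ is invariant, an orbit outside $\A$ that tends to the sink stays at distance at least $C^{-1}e^{-(\alpha/2+\eps)t}$ from $\A$.
\end{rk}

\section{Proof of Theorem \ref{Tbounded}}\label{Sbounded}

The orbits produced by the mountain pass may have large energy, so a different argument is needed. We write $u=u_\alpha$, $U=\{H<c\}$ and $Q=\{H\le c_1\}$, where $c_0<c_1<c$. By Proposition \ref{Pgraph}, it is enough to show that $z\le u\circ\pi$ on $\A$. The relevance of the function $z-u\circ\pi$ to the attractor was pointed out in \cite{MS}. There are again three steps.
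\begin{itemize}
\item The strong stable manifold of an equilibrium contains no other point of $\A$ (Proposition \ref{Pstrong}).
\item Hence $z-u\circ\pi$ has a strict maximum on this manifold at the equilibrium (Proposition \ref{Pstrict}).
\item This strict maximum survives perturbation. That allows us to apply a maximum principle to $z-u\circ\pi$ on $\A$.
\end{itemize}

Since $\partial_pH(q,0)=0$, we have $\dot H<0$ outside the zero section. So the limit sets of orbits of $\A$ consist of equilibria, that is, of points $(q,0)$ with $D\Phi(q)=0$. These limit sets are connected, and the critical set of $\Phi$ is totally disconnected. Therefore \emph{every orbit of $\A$ converges to an equilibrium as $t\to-\infty$}.

\subsection{Preimages of the fibers}
For $T>0$ let $\Lambda_T(q)=\{x\in U:\pi\varphi_T(x)=q\}$. This is a $C^1$ submanifold, closed in $U$, with tangent spaces $G_{-T}$. The map $\Psi(T,x)=(T,\pi x,\pi\varphi_Tx)$ is a local diffeomorphism on $(0,\infty)\times U$. So two paths in $(0,\infty)\times U$ that start at the same point and have the same composition with $\Psi$ are equal. We refer to this as \emph{uniqueness of lifts}.

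\begin{lemma}\label{Lplaque}
There are $r,C>0$ such that, for all $x\in Q$ and $T\ge1$, the manifold $\Lambda_T(\pi\varphi_Tx)$ contains the image of a $C^1$ and $C$-Lipschitz section $\eta_{T,x}:B(\pi x,r)\to T^*M$ through $x$. This section depends continuously on $(T,x)$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lplaque}]
Let $Q'\subset U$ be a compact neighborhood of $Q$, and choose $\eps>0$ with $\varphi_{-\eps}(Q')\subset U$. By Proposition \ref{Porder},
\begin{equation}\label{Eslope}
S_{-1}\le S_{-T}<S_\eps\quad\text{on }Q',\text{ for all }T\ge1.
\end{equation}
So, as long as it stays in $Q'$, the lift to $\Lambda_T(\pi\varphi_Tx)$ of a unit speed curve has uniformly bounded speed. The geodesics issued from $\pi x$ can therefore be lifted, starting from $x$, up to a uniform length $r$. These lifts define $\eta_{T,x}$. The regularity statements hold because $\Psi$ is a local diffeomorphism.
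\end{proof}

\subsection{The flow near an equilibrium}
Fix an equilibrium $s$. In suitable canonical coordinates centered at $s$,
$$H=H(s)+\tfrac12\sum_i(p_i^2+k_iq_i^2)+o(|q|^2+|p|^2).$$
If some $k_i>\alpha^2/4$, then $s$ is conjugate to itself. This applies to every equilibrium, so $4k(H)\le\alpha^2$. By hypothesis the inequality is strict, so all $k_i<\alpha^2/4$. The polynomial $\mu^2+\alpha\mu+k_i$ thus has real roots $\mu_i^-<-\alpha/2<\mu_i^+$. Choose $\nu\in(0,\alpha/2)$ such that $\mu_i^+>-\nu$ for all $i$. Then $\mu_i^-<-(\alpha-\nu)$.

In the coordinates $\xi_i^\pm=p_i-\mu_i^\mp q_i$, the linearized system is $\dot\xi_i^\pm=\mu_i^\pm\xi_i^\pm$. We put
$$E^\pm=\{p_i=\mu_i^\pm q_i\text{ for all }i\},\qquad|x|=\max(|\xi^-|,|\xi^+|),\qquad\mathcal C=\{|\xi^+|\le|\xi^-|\}.$$
Let $\mathcal G$ be the set of graphs of $1$-Lipschitz maps $\xi^-\mapsto\xi^+$ defined on all of $\R^d$. It contains the fibers $\{q=\text{const}\}$.

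Fix a small $\rho>0$ with $\{|x|\le3\rho\}\subset Q$. Cutting off the nonlinear terms gives a $C^1$ flow $\tilde\varphi_t$ on $\R^{2d}$. Its vector field equals $X_H^\alpha$ on $\{|x|\le3\rho\}$, and the Lipschitz constant of its nonlinear part tends to $0$ with $\rho$. For $\rho$ small, the usual cone estimates and the Hadamard--Perron theorem \cite[Theorem 6.2.8 and its proof]{KH} give the following.
\begin{itemize}
\item[(a)] Let $\Delta(t)\ne0$ be the difference of two orbits, or a solution of the linearized equation along an orbit, and let $t<t'$. If $\Delta(t')\in\mathcal C$, then $\Delta(t)\in\operatorname{int}\mathcal C$ and $|\Delta(t')|\le e^{-(\alpha-\nu)(t'-t)}|\Delta(t)|$. If $\Delta(t)\notin\mathcal C$, then $|\Delta(t)|\le e^{\nu(t'-t)}|\Delta(t')|$.
\item[(b)] $\tilde\varphi_{-t}$ maps $\mathcal G$ into itself for $t\ge0$.
\item[(c)] The points whose positive orbit stays in $\mathcal C$ form an invariant $C^1$ manifold $W^-\in\mathcal G$, tangent to $E^-$ at $0$. Its tangent vectors are those whose positive orbit stays in $\mathcal C$. Its tangent spaces are close to $E^-$, so $\pi$ is injective on $W^-$.
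\item[(d)] There is an invariant $C^1$ manifold $W^+$, tangent to $E^+$ at $0$, on which $|\tilde\varphi_{-t}x|\le e^{\nu t}|x|$ for $t\ge0$.
\end{itemize}

For $\Gamma\in\mathcal G$ we write $\Gamma_\rho=\Gamma\cap\{|\xi^-|\le\rho\}$. The disc $W^-_\rho$ is forward invariant under $\varphi_t$. Moreover \emph{$\beta$ vanishes on $W^-_\rho$}. Indeed $\beta$ is $C^1$ and is zero at $s$, so for $v\in T_xW_\rho^-$ we have, by (a),
$$|\beta(v)|=e^{\alpha t}|\beta(D\varphi_tv)|\le Ce^{\alpha t}|\varphi_tx|\,|D\varphi_tv|\le Ce^{(2\nu-\alpha)t}\longrightarrow0\qquad(t\to+\infty).$$

\begin{lemma}\label{Lincl}
Let $t_n\to+\infty$ and $\Gamma^n\in\tilde\varphi_{-t_n}(\mathcal G)$. Suppose that there are points $x_n\in\Gamma^n$ with $x_n\to0$ and $|\tilde\varphi_tx_n|\le\rho$ for $0\le t\le t_n$. Then $\Gamma^n_\rho\to W^-_\rho$ uniformly. Moreover $\varphi_{t_n}=\tilde\varphi_{t_n}$ on $\Gamma^n_\rho$, and the diameter of $\varphi_{t_n}(\Gamma^n_\rho)$ tends to $0$.
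\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lincl}]
Let $y_n\in\Gamma^n_\rho$. By (a), for $0\le t\le t_n$ the vector $\tilde\varphi_ty_n-\tilde\varphi_tx_n$ lies in $\mathcal C$ and has norm at most $2\rho e^{-(\alpha-\nu)t}$. So this piece of the orbit of $y_n$ stays in $\{|x|\le3\rho\}$, and the last two claims follow. The positive orbit of any limit point of $(y_n)$ stays in $\mathcal C$. By (c), this limit point lies in $W^-$.
\end{proof}

\subsection{The strong stable manifold}

\begin{prop}\label{Pstrong}
$W^-_\rho\cap\A=\{s\}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pstrong}]
Suppose that $y(t)$ is an orbit of $\A$ with $y(0)\in W^-_\rho\setminus\{s\}$. We estimate one difference of energies in two incompatible ways.

For $\tau$ large, let $q^\tau=\pi y(\tau)$ and $\eps_\tau=|q^\tau|$. Then $0<\eps_\tau\le Ce^{-(\alpha-\nu)\tau}$. Let $x^\tau$ be the point of $W^+$ near $s$ in the fiber $\V(q^\tau)$, so that $|x^\tau|\le C\eps_\tau$. Since $W^\pm$ is tangent to $E^\pm$ and $\mu_i^++\mu_i^-=-\alpha$,
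\begin{equation}\label{Elower}
H(y(\tau))-H(x^\tau)=\frac\alpha2\sum_i(\mu_i^+-\mu_i^-)(q_i^\tau)^2+o(\eps_\tau^2)\ge C^{-1}\eps_\tau^2.
\end{equation}

Fix $\nu'\in(\nu,\alpha/2)$ and define $T_\tau$ by $\eps_\tau=e^{-\nu'T_\tau}$. Then $T_\tau>\tau$ for $\tau$ large. By (d), $\tilde\varphi_{-T}x^\tau\to0$ as $\tau\to\infty$, uniformly in $T\in[0,T_\tau]$. For $T\in[\tau,T_\tau]$ put $\Gamma^T=\tilde\varphi_{-T}(\V(q^\tau))$. By Lemma \ref{Lincl}, $\Gamma^T_\rho\subset\Lambda_T(q^\tau)$, and $\Gamma^T_\rho\to W^-_\rho$ as $\tau\to\infty$, uniformly in $T$. Let $y_T$ be the point of $\Gamma^T_\rho$ with the same coordinate $\xi^-$ as $y(0)$. It depends continuously on $T$, it is uniformly close to $y(0)$, and $y_\tau=y(0)$.

The orbit $y(t)$ converges as $t\to-\infty$. So we can fix $N$, independent of $\tau$, such that $\pi y((-\infty,-N])$ has diameter less than $r/2$. For $\tau$ large, the points $y_T'=\varphi_{-N}(y_T)$ are defined and uniformly close to $y(-N)$. They lie in $Q\cap\Lambda_{T+N}(q^\tau)$, and the domain of $\eta_{T+N,y'_T}$ contains $\pi y((-\infty,-N])$. We claim that
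$$\eta_{T+N,y_T'}\big(\pi y(\tau-T-N)\big)=y(\tau-T-N)\qquad\text{for all }T\in[\tau,T_\tau].$$
Both sides are continuous in $T$, lie in $\Lambda_{T+N}(q^\tau)$, have the same projection, and equal $y(-N)$ for $T=\tau$. So the claim follows from uniqueness of lifts.

Now take $T=T_\tau$. Join $\varphi_{-T}x^\tau$ to $y_T$ by an arc $I_1$ in $\Gamma_\rho^T$. Join $y_T'$ to $y(\tau-T-N)$ by an arc $I_2$ in the image of $\eta_{T+N,y'_T}$. These arcs lie in a fixed compact set and can be chosen with length bounded independently of $\tau$. The arcs $\varphi_T(I_1)$ and $\varphi_{T+N}(I_2)$ form a path from $x^\tau$ to $y(\tau)$ inside the fiber $\V(q^\tau)$, and on a fiber $\beta=dH$. Hence
$$H(y(\tau))-H(x^\tau)=e^{-\alpha T}\int_{I_1}\beta+e^{-\alpha(T+N)}\int_{I_2}\beta=O(e^{-\alpha T_\tau})=O\big(\eps_\tau^{\alpha/\nu'}\big).$$
Since $\alpha/\nu'>2$, this contradicts \eqref{Elower}.
\end{proof}

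\begin{prop}\label{Pstrict}
The function $z-u\circ\pi$ is zero at $s$ and negative on $W^-_\rho\setminus\{s\}$.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pstrict}]
By Proposition \ref{Pstrong}, the boundary sphere of $W^-_\rho$ is disjoint from $\A$. It is therefore disjoint from $\varphi_N(Q)$ for some $N>0$. The set
$$\mathcal W=\{x\in Q:\varphi_N(x)\in W^-_\rho\}$$
is compact and contains $W^-_\rho$. By the choice of $N$, the set $\mathcal W\cap\{H<c_1\}$ is a $d$-dimensional $C^1$ manifold without boundary, and $\beta$ vanishes on it. By (a) and (c), its tangent space at $x$ is $\lim_{T\to\infty}G_{-T}(x)$, which is transverse to the vertical by \eqref{Eslope}. Since $\beta=0$ means $\lambda=dz$, this manifold is locally the graph of $Dw$, where $w\circ\pi=z$.

Let $x$ be any maximum point of $z-u\circ\pi$ on $\mathcal W$. This function is nonnegative at $s$. It is negative where $H=c_1$, because $u\ge-c_0/\alpha$. So $H(x)<c_1$, and the corresponding function $w-u$ has a local maximum at $\pi x$. By \eqref{Etouch}, $x$ is calibrated. Thus $z(x)=u(\pi x)$ and $\varphi_N(x)\in W^-_\rho\cap\A$. By Proposition \ref{Pstrong}, $x=s$.
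\end{proof}

\subsection{A maximum principle on the attractor}
Let $x$ be a point at which $z-u\circ\pi$ attains its maximum $m$ on $\A$. Put $q_1=\pi x$ and $x_T=\varphi_{-T}(x)$. We apply the previous subsections to the equilibrium $s=\lim_{T\to\infty}x_T$, and we write $\eta_T=\eta_{T,x_T}$.

\begin{lemma}\label{Lconv}
There is a closed ball $B$ centered at $\pi s$ on which $\eta_T$ converges uniformly, as $T\to\infty$, to a section $\eta^-$ with values in $W^-_\rho$.
\end{lemma}

\begin{proof}[Proof of Lemma \ref{Lconv}]
We first adapt a classical lower bound for Jacobi fields without conjugate points. Write a nonzero $v\in V(x)$ as $v_1+v_2$, with $v_1\in G_1(x)$ and $v_2\in G_{-1}(x)$. Then $D\pi v_1=-D\pi v_2\ne0$ and $S_1>S_{-1}$, so $\omega(v_1,v_2)\ne0$.

For $t\ge2$, the images of $v$, $v_1$, $v_2$ under $D\varphi_{-t}$ lie in $G_{-t}$, $G_{1-t}$, $G_{-1-t}$ at the point $x_t$. Let $J=J_1+J_2$, $J_1$, $J_2$ be their projections. The matrices $P_1=S_{-t}-S_{1-t}$ and $P_2=S_{-1-t}-S_{-t}$ at $x_t$ are positive definite, and they are bounded by \eqref{Eslope}. Comparing vertical components gives $P_1J_1=P_2J_2$. Therefore
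$$e^{\alpha t}|\omega(v_1,v_2)|=|\langle(P_1+P_2)J_1,J_2\rangle|=\langle P_1J_1,J_1\rangle+\langle P_2J_2,J_2\rangle\le\langle P_1J,J\rangle\le C|J|^2.$$
So $D\varphi_{-t}v$ grows at least like $e^{\alpha t/2}$. Since $\nu<\alpha/2$, property (a) shows that this vector lies in $\operatorname{int}\mathcal C$ for all large $t$.

The unit sphere of $V(x)$ is compact and $\operatorname{int}\mathcal C$ is backward invariant. So there is $T_0$ such that $|x_T|\le\rho$ for all $T\ge T_0$ and $G_{-T_0}(x_{T_0})\setminus\{0\}\subset\operatorname{int}\mathcal C$. Near $x_{T_0}$, the manifold $\Lambda_{T_0}(q_1)$ then coincides with some $\Gamma\in\mathcal G$. Put $\Gamma^T=\tilde\varphi_{T_0-T}(\Gamma)$. By Lemma \ref{Lincl}, $\Gamma^T_\rho\subset\Lambda_T(q_1)$ for $T$ large, and $\Gamma^T_\rho\to W^-_\rho$.

Let $\mathcal D$ be the open ball of radius $\rho$ around $s$. If $B$ is small and $T$ is large, $\eta_T(B)$ is a connected subset of $\Lambda_T(q_1)\cap\mathcal D$ that contains $x_T$. The set $\Gamma^T_\rho\cap\mathcal D$ is open and closed in $\Lambda_T(q_1)\cap\mathcal D$, so $\eta_T(B)\subset\Gamma^T_\rho$. The lemma follows, because $\pi$ is injective on $W^-_\rho$.
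\end{proof}

We can now finish the proof of Theorem \ref{Tbounded}. For $q_0\in B$, let $h_T(q_0)$ be the action of the extremal on $[-T,0]$ issued from $\eta_T(q_0)$. Put $w_T=e^{\alpha T}(z(x)-h_T)$. By \eqref{Eaction}, $Dw_T=\eta_T$ and $w_T(\pi x_T)=z(x_T)$. Since $D(z\circ\eta^-)=\eta^-$, Lemma \ref{Lconv} shows that $w_T\to z\circ\eta^-$ uniformly on $B$. Consider the continuous function
$$g(T)=\min_B\big(e^{-\alpha T}u+h_T\big)=z(x)-e^{-\alpha T}\max_B(w_T-u).$$
It tends to $z(x)$ as $T\to\infty$. By Proposition \ref{Pstrict}, there is $T_*$ such that for $T\ge T_*$ the minimum is attained only at interior points of $B$.

Let $q_0$ be such a point. By \eqref{Etouch}, $y=\eta_T(q_0)$ is calibrated. For small $t>0$, uniqueness of lifts gives $\varphi_{-t}y\in\eta_{T+t}(B)$. As \eqref{Edom} is an equality along the negative half-orbit of $y$,
$$e^{-\alpha(T+t)}u(\pi\varphi_{-t}y)+h_{T+t}(\pi\varphi_{-t}y)=e^{-\alpha T}u(q_0)+h_T(q_0).$$
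So $g(T+t)\le g(T)$ for small $t>0$. Being continuous, $g$ is nonincreasing on $[T_*,\infty)$, and thus $g(T_*)\ge z(x)$.

We now fix $T=T_*$ and move the endpoint. For $q$ near $q_1$, let $x(q)$ be the point of $\Lambda_T(q)$ near $x_T$ in the fiber of $x_T$. Let $h(q_0,q)$ be the action of the extremal on $[-T,0]$ issued from $\eta_{T,x(q)}(q_0)$. This is a $C^1$ function of $(q_0,q)$. Define the Lipschitz function
$$w(q)=\min_{q_0\in B}\big(e^{-\alpha T}u(q_0)+h(q_0,q)\big).$$
For $q$ close to $q_1$, the minimum is attained at an interior point $q_0$. By \eqref{Eaction} and \eqref{Etouch}, $\eta_{T,x(q)}(q_0)$ is calibrated. Its image $y_q$ under $\varphi_T$ therefore lies in $\A\cap\V(q)$. By \eqref{Eaction}, $z(y_q)=w(q)$ and $y_q$ is a superdifferential of $w$ at $q$. The definition of $m$ gives $w-u\le m$ near $q_1$. Since $w(q_1)=g(T_*)\ge z(x)$, equality holds at $q_1$.

Let $\sigma$ be a minimizing curve for $u(q_1)$. For almost every small $t<0$,
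$$\frac{d}{dt}w(\sigma(t))=y_{\sigma(t)}\cdot\dot\sigma(t)\le L(\sigma,\dot\sigma)+H(y_{\sigma(t)})=L(\sigma,\dot\sigma)-\alpha w(\sigma(t)).$$
So for small $t>0$ the function $w$ satisfies \eqref{Edom} along $\sigma|_{[-t,0]}$, while $u$ satisfies it with equality. Subtracting,
$$m=(w-u)(q_1)\le e^{-\alpha t}(w-u)(\sigma(-t))\le e^{-\alpha t}m.$$
Hence $m\le0$. Thus $z=u\circ\pi$ on $\A$, and Proposition \ref{Pgraph} completes the proof. \qed

\section{An example with no conjugate points near the attractor that is not Hopf integrable}\label{Sex1}

\begin{prop}\label{Pex1}
For every $\alpha>0$ there is a smooth function $\Phi$ on the circle such that, for $H=\frac12p^2+\Phi(q)$, some forward invariant neighborhood of $\A$ contains no pair of conjugate points, while the flow has no invariant continuous graph.
\end{prop}

The attractor will be a curve shaped like the letter Z. Its two corners are equilibria, so no orbit on it ever turns back.

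\begin{proof}[Proof of Proposition \ref{Pex1}]
After rescaling time we may take $\alpha=1$. We construct an odd force $F=-\Phi'$ on $\R/4\Z$. The equations are $\dot q=p$, $\dot p=F(q)-p$.

\emph{The force.} Near $[-1,1]$ let $F(q)=q(1-q^2)/10$. The triangle
$$\Sigma=\{0\le q\le1,\ 0\le p\le(1-q)/2\}$$
is forward invariant. Indeed, $\dot q\ge0$ on its vertical side and $\dot p=F\ge0$ on its base. On its hypotenuse,
$$\frac{d}{dt}\Big(p-\frac{1-q}2\Big)=(1-q)\Big(\frac{q(1+q)}{10}-\frac14\Big)\le0.$$
The positive orbit of $(0,\frac12)$ is therefore the graph of a positive function $v$ on $[0,1)$, and it tends to $(1,0)$. This function solves $v'=F/v-1$. Since $F\le0$ on $[-1,0]$, the solution continues, and stays positive, a little beyond $-1$. Just to the left of $-1$ we have $F>0$, so $v'>-1$ there.

Extend $v$ to a smooth function on $[-2,1)$ which is positive on $(-2,1)$, equals $q+2$ near $-2$, and satisfies $v'>-1$ on $[-2,-1)$. Define $F=v(v'+1)$ on $[-2,-1]$; near $-1$ this agrees with the first definition. Extend $F$ to an odd function. It equals $2(q\mp2)$ near $\pm2$, so it is smooth on $\R/4\Z$. Its mean is zero, so it derives from a potential.

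\emph{The attractor.} There are two saddles, $(0,0)$ and $(2,0)$, and two stable nodes $(\pm1,0)$, at which $F'=-1/5$. Every orbit of $\A$ converges to an equilibrium in the past. So $\A$ consists of the four equilibria and the four unstable branches of the saddles. One branch is the graph of $v$ over $(-2,1)$. A second goes from $(0,0)$ to $(1,0)$ inside $\Sigma$. The other two are their images under $(q,p)\mapsto(-q,-p)$.

An invariant continuous graph is compact, so it lies in $\A$. Over $(-2,-1)$ it must equal $v$. Over $(-2,1)$ the graph of $v$ is open and closed in $\A$, so the invariant graph equals $v$ there. By symmetry it equals $-v(-q)$ over $(-1,2)$. At $q=0$ this gives $\frac12=-\frac12$. Hence there is no such graph.

\emph{Conjugate points.} We construct a smooth function $S$ on the cylinder such that
$$\mathcal R:=\dot S+S^2+S-F'(q)<0\quad\text{on }\A,$$
where $\dot S$ is the derivative along the flow. Near the equilibria $F'>-1/4$, so $S=-1/2$ works there.

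Consider one of the four branches. On it $p\ne0$, and the slope $\varsigma=\dot p/p$ satisfies $\dot\varsigma+\varsigma^2+\varsigma-F'=0$. As $t\to-\infty$, $\varsigma$ tends to the positive eigenvalue of a saddle. As $t\to+\infty$, it tends to an eigenvalue of a node. The branch ends inside $\pm\Sigma$, so this is the eigenvalue larger than $-1/2$. Put $\varrho=e^tp^2$, so that $\dot\varrho=(2\varsigma+1)\varrho$. For a positive function $y(t)$, direct computation shows that
$$S=\varsigma-\frac1{\varrho y}\qquad\text{gives}\qquad\mathcal R=\frac{\varrho\dot y+1}{(\varrho y)^2}.$$
So we need $Y=y+\int_0^t\varrho^{-1}$ to have a negative derivative.

For $|t|$ large, the choice $S=-1/2$ corresponds to $y_0=2/(\varrho(2\varsigma+1))>0$, and the associated function $Y_0$ has a negative derivative. As $t\to-\infty$, l'H\^opital's rule gives $\int_t^0\varrho^{-1}\sim y_0/2\to+\infty$. Hence $Y_0\to+\infty$. There is therefore a smooth $Y$ on $\R$, with $\dot Y<0$, that equals $Y_0$ for $|t|$ large. The corresponding $y$ is decreasing and is positive near $+\infty$, so it is positive everywhere.

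This defines $S$ on $\A$. It differs from $-1/2$ only on four compact arcs, near which $\A$ is a smooth embedded curve. So it extends smoothly to the cylinder. For $c>c_0$ and $t$ large, $\mathcal R<0$ on the forward invariant neighborhood $\varphi_t(\{H<c\})$ of $\A$. Along an orbit segment in this set, let $J$ solve the Jacobi equation $\ddot J+\dot J=F'J$ and vanish at both ends. Integration by parts gives
$$0=\int e^t(\dot J^2+F'J^2)\,dt=\int e^t\big((\dot J-SJ)^2-\mathcal RJ^2\big)\,dt.$$
So $J=0$, and the ends are not conjugate.
\end{proof}

Taking the product with the flow of $\frac12|p|^2$ on $T^*\T^{d-1}$ gives such an example on every torus.

\section{A Hopf integrable example with conjugate points in every neighborhood of the attractor}\label{Sex2}

We use a Hamiltonian of Ma\~n\'e type on the circle $\R/2\pi\Z$. Its attractor enters a sink along the strong stable direction, which is the configuration met in Proposition \ref{Pstrong}.

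\begin{prop}\label{Pex2}
Let $H(q,p)=\frac12p^2-\mu p\sin q$ with $\alpha/2<\mu<\alpha$. The global attractor of $X_H^\alpha$ is the zero section, and each of its neighborhoods contains an orbit segment with conjugate ends.
\end{prop}

\begin{proof}[Proof of Proposition \ref{Pex2}]
The equations are
$$\dot q=p-\mu\sin q,\qquad\dot p=-(\alpha-\mu\cos q)\,p.$$
So $|p|$ decays at rate at least $\alpha-\mu$. The strips $\{|p|<\eps\}$ are forward invariant and $\A$ is the zero section.

We lift the flow to $\R^2$. On $\{p>0\}$ define
$$\Theta(q,p)=\lim_{t\to+\infty}e^{(\alpha-\mu)t}p(t)=p\exp\Big(-\mu\int_0^\infty(1-\cos q(t))\,dt\Big).$$
As a decreasing limit of continuous functions, $\Theta$ is upper semicontinuous. It is positive exactly on the basins of the sinks $(2j\pi,0)$. Indeed, convergence to a sink is exponential. Conversely, if the integral is finite then $\cos q(t)\to1$, because $\dot q$ is bounded.

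In the basin of $(0,0)$, the function $y=e^{(\alpha-\mu)t}q(t)$ satisfies
$$\dot y=\Theta+o(1)-\big(2\mu-\alpha+o(1)\big)y\qquad(t\to+\infty).$$
Since $2\mu>\alpha$, it follows that
\begin{equation}\label{Ephase}
e^{(\alpha-\mu)t}q(t)\longrightarrow\frac{\Theta}{2\mu-\alpha}.
\end{equation}

Fix $\eps>0$. The stable manifold of the saddle $(\pi,0)$ has slope $-(\alpha+2\mu)$ at the saddle. So it contains a point $(q_*,\bar p)$ with $0<q_*<\pi$ and $0<\bar p<\eps$. The point $(q_*,0)$ lies in the basin of $(0,0)$, which is open. Let $p_*\in(0,\bar p]$ be the least positive number such that $(q_*,p_*)$ is not in this basin. This point is on the boundary of the basin, so it lies in no other basin, and $\Theta(q_*,p_*)=0$.

Thus $\Theta(q_*,\cdot)$ is positive on $(0,p_*)$ and tends to $0$ at $p_*$. Choose $0<p_1<p_2<p_*$ with $\Theta(q_*,p_1)>\Theta(q_*,p_2)$. Let $q_t(p)$ be the position at time $t$ of the orbit of $(q_*,p)$. By \eqref{Ephase}, $q_T(p_1)>q_T(p_2)$ for $T$ large. So $\partial_pq_T(p)<0$ for some $p\in(p_1,p_2)$. On the other hand $\partial_pq_t(p)>0$ for small $t>0$. Hence $\partial_pq_t(p)=0$ for some $t\in(0,T)$. The points $(q_*,p)$ and $\varphi_t(q_*,p)$ are conjugate, and the orbit between them stays in $\{|p|<\eps\}$.
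\end{proof}

\end{document}
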